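# Amplitude ratio of the fragments of a nonlinear-Schrödinger breather split by a weak localized potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-soliton breather of the nonlinear Schrödinger (NLS) equation consists of solitons with amplitude ratio 3:1, and a weak barrier is expected to release them unchanged. We prove that this fails for a nonlinear point barrier of arbitrarily small strength $\varepsilon$. A breather centered on the barrier radiates, and on times $\sim\varepsilon^{-2}$ its heavy constituent absorbs the light one, at rates found in closed form. A breather displaced by a small distance $x_0$ splits. The ratio of the fragments is an explicit function of $\varepsilon^{3/2}\ln(1/|x_0|)$, which takes every value from 3 to infinity. In the same limit, the linear barrier gives 3:1. We also find the fission time and correct the energy balance for the velocities. The proofs rest on an exact reduction of the nonintegrable problem to ordinary differential equations coupled to a heat equation.

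## I. Introduction

Breathers of the focusing NLS equation are superpositions of fundamental solitons with zero binding energy [1,2]. They have been created in Bose-Einstein condensates [3], and a weak localized potential has recently been used to split their magnetic counterparts and read off the constituents [4]. Such a measurement presupposes that splitting preserves the amplitudes.

Dunjko and Olshanii [5] pointed out that transfer of norm to the heavy soliton is energetically favorable, and argued that a collision with a barrier is too short for it to occur. Marchukov *et al.* [6] simulated a breather placed at rest near a narrow barrier. They found ratios close to 3:1 for the linear barrier, but about 10:1 for a nearly centered nonlinear one. They gave no law for the ratio, and estimated the velocities from an energy balance with frozen amplitudes.

Newton equations for the constituents of a perturbed breather were derived formally in Ref. [7]. Rigorous results for point potentials cover single solitons [8], even solutions for the linear potential, which is an integrable problem [9], and that problem with a forcing that decays in time [10]. Emission by perturbed solitons is a classical subject of formal perturbation theory [11], and radiative selection of the ground state has been proved for weakly nonlinear trapped modes [12]. These results do not control a large-amplitude breather while it radiates a finite part of its norm.

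Here we obtain such control, and derive from it the law for the ratio (Theorems 1 and 2). As in the unified transform [10,13], we follow half-line Jost solutions at the barrier. As in Ref. [14], we remove the solitons by a Darboux transformation. The new step is to close the resulting equations on a diagonal of the spectral plane, where they are dissipative. This is a nonlinear analog of complex scaling in the theory of resonances.

Section II fixes the model. Section III contains the reduction and the estimates, Section IV the results, and Section V a summary with the limitations. Two technical verifications are placed in the Appendix.

## II. The model

*Linear and nonlinear potentials.* We consider
$$i\Psi_t=-\tfrac12\Psi_{xx}-|\Psi|^2\Psi+\varepsilon\,\delta(x)|\Psi|^{2\sigma}\Psi,\qquad \Psi(x,0)=2\,\mathrm{sech}(x-x_0).\tag{1}$$
The potential is linear for $\sigma=0$ and nonlinear for $\sigma=1$. It is a barrier for $\varepsilon>0$ and a well for $\varepsilon<0$. This is the model of Ref. [6], with the potential switched on at once.

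We use the standard $H^1$ theory of point nonlinearities [15]. It is a contraction argument for $\Psi\in C_tH^1$ and $g=\Psi(0,\cdot)\in H^{3/4}_{\rm loc}$, which is unaffected by the bulk cubic term, a smooth map of $H^1$ into itself. For small $|\varepsilon|$ the solution is unique, global, and bounded in $H^1$. It conserves $N=\int|\Psi|^2dx$ and $E+\varepsilon|g|^{2\sigma+2}/(\sigma+1)$, where $E=\frac12\int(|\Psi_x|^2-|\Psi|^4)dx$. The limits $g_\pm=\Psi_x(\pm0,\cdot)$ exist in $H^{1/4}_{\rm loc}\subset L^4_{\rm loc}$, and $g_+-g_-=2\varepsilon|g|^{2\sigma}g$. On bounded time intervals, $\Psi$ is differentiable in $\varepsilon$ in $H^1$. The usual estimate of $\|x\Psi\|_2$, applied also to differences of solutions, extends this to $H^1\cap L^1$.

*Scattering data* [1,16]. We write the Lax pair as
$$\psi_x=\begin{pmatrix}\lambda&\Psi\\-\bar\Psi&0\end{pmatrix}\psi,\qquad \psi_t=V(\Psi,\Psi_x)\psi,\qquad V(g,g')=\frac i2\begin{pmatrix}\lambda^2+|g|^2&\lambda g+g'\\ \bar g'-\lambda\bar g&-|g|^2\end{pmatrix}.$$
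For $\pm\mathrm{Re}\,\lambda\ge0$, let $\phi_\pm(\lambda,t)$ be the value at $x=0$ of the solution of the first equation that tends to $e_2=(0,1)^T$ as $x\to\pm\infty$. Then $|\phi_\pm|\le1$. Put $h^*(\lambda)=\overline{h(-\bar\lambda)}$, $\tilde\phi=(\phi_2^*,-\phi_1^*)^T$, and
$$a=\det(\tilde\phi_-,\phi_+),\qquad b=\det(\phi_+,\phi_-).$$
A zero $\lambda_j=A_j+ic_j$ of $a$ represents a soliton of amplitude $A_j$ and velocity $c_j$. The trace formulas are
$$N-2\sum A_j=-\int\ln(1-|b(ik)|^2)\frac{dk}{2\pi},\qquad E+\frac13\sum\mathrm{Re}\,\lambda_j^3=-\int k^2\ln(1-|b(ik)|^2)\frac{dk}{4\pi}.\tag{2}$$

*Two-soliton states* [16]. These states $\Psi_p$ are labeled by $p=(A_j,c_j,\xi_j,\theta_j)_{j=1,2}$, where $\xi_j/A_j$ are positions and $\theta_j$ are phases. We assume $A_1>A_2$ and $|c_j|<A_j$, and call $p$ *centered* if $\xi=c=0$. Set
$$\gamma_j=(-1)^{j-1}e^{-\xi_j+i\theta_j},\qquad\theta=\theta_1-\theta_2,\qquad K=A_1^2-A_2^2,\qquad\alpha=A_2/A_1,\qquad k_n^2=nK-A_2^2.$$
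The Darboux matrix $P=\lambda^2I+\lambda P_1+P_0$ is defined by $P(\lambda_j)(\gamma_j,1)^T=0$ and $P(-\bar\lambda_j)(1,-\bar\gamma_j)^T=0$. It commutes with the tilde operation, and $\det P=\prod(\lambda-\lambda_j)(\lambda+\bar\lambda_j)$. The field at the origin is $u(p)=-(P_1)_{12}$. For $c=0$,
$$u=\frac{KQ}{|Q|^2+(q_1+q_2)^2},\qquad Q=\sum A_je^{i\theta_j}\mathrm{sech}\,\xi_j,\qquad q_j=(-1)^{j-1}A_j\tanh\xi_j.\tag{3}$$
The input in Eq. (1) has $A=(3,1)$, $\xi=(3x_0,x_0)$, and $c_j=\theta_j=0$. We write $H(p)=|u|^{2\sigma+2}/(\sigma+1)$, and $\langle\cdot\rangle$ for the average over $\theta$.

The time part of the Darboux transformation is an algebraic identity. Given $z,z'\in\mathbb C$, let $X(p,z,z')$ be the vector field
$$\dot\lambda_j=0,\qquad\dot\gamma_j=\tfrac i2\left[(\lambda_j^2+2|z|^2)\gamma_j+\lambda_jz+z'+(\lambda_j\bar z-\bar z')\gamma_j^2\right].$$
Then
$$dP[X]=V(z+u,z'+u')P-PV(z,z'),\tag{4}$$
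where $u'$ depends only on $p$ and $z$. For $z=z'=0$, $X$ is the free motion $\dot\xi_j=A_jc_j$, $\dot\theta_j=(A_j^2-c_j^2)/2$.

## III. Analytical methods and estimates

### A. Exact reduction to a heat equation

The radiation will be represented by a function $f(y,t)$ of an auxiliary variable $y\in\mathbb R$. Let $f_o$ be its odd part and $f_\pm=f\,1_{\pm y>0}$. Let $\mathcal X$ be the space of $f\in W^{1,1}$ for which $\partial_yf_o$ is bounded and continuous, with
$$[f]=\|f_y\|_1+\|\partial_yf_o\|_\infty,\qquad\|f\|=\|f\|_1+[f].$$
Let $\mathcal Y=\mathbb C\delta\oplus(L^1\cap L^\infty)$. The heat semigroup is bounded on $\mathcal X$ and, because $\delta$ is even,
$$\|e^{t\partial_y^2/2}F\|_1+t^{1/2}[e^{t\partial_y^2/2}F]\le C\|F\|_{\mathcal Y}.\tag{5}$$
The two $L^1$ bounds contained in Eq. (5) need only the norm of $F$ as a measure. Put $\omega=e^{i\pi/4}$.

**Proposition 1.** *Let the input be a two-soliton state $\Psi_{p(0)}$. There are $p(t)$ and $f\in C_t\mathcal X$, with $f=0$ at $t=0$, which exist as long as $p$ stays in a given compact set and $\|f\|$ stays below a constant depending on that set. The $\lambda_j(t)$ are simple zeros of $a$, and $g=u(p)+z$. With $z=f(0,t)$ and $z'=\bar\omega\,\partial_yf_o(0,t)$,*
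$$\dot p=X(p,z,z')+\varepsilon X_1(p,f),\qquad f_t=\tfrac12f_{yy}+\mathcal N(f)+\varepsilon\mathcal S(p,f),\tag{6}$$
$$\mathcal N(f)=i|z|^2f-\tfrac i2(\bar z\partial_y-\omega\bar z')(f_+*f_+-f_-*f_-).$$
*The maps $X_1$ and $\mathcal S$ are smooth, $\mathcal S$ takes values in $\mathcal Y$, and $X_1$ depends on $f$ only through linear functionals bounded by $C[f]$. The system is invariant under phase rotations and under the reflection $(\xi,c,y)\to-(\xi,c,y)$. The $\lambda_j$-component of $X_1(p,0)$ is*
$$\Lambda_j=\tfrac12(\partial_{\theta_j}-i\partial_{\xi_j})H.\tag{7}$$
*For centered $p$, there are a real-linear map $L(p)$ and scalars $\beta_\pm(p)$ such that*
$$\mathcal S(p,f)=\mathcal S(p,0)+Lf+\sum_\pm\beta_\pm\,f_\pm*f_\pm+O([f]\,\|f\|),\qquad\|Lf\|_{\mathcal Y}\le C[f].\tag{8}$$

*Proof. Step 1: continuation.* With $V_\pm=V(g,g_\pm)$,
$$\dot\phi_\pm=V_\pm\phi_\pm,\qquad V_+-V_-=\varepsilon Y,\qquad Y=i|g|^{2\sigma}\begin{pmatrix}0&g\\\bar g&0\end{pmatrix}.\tag{9}$$
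Let $D_0=\prod(\lambda+\bar\lambda_j(0))$. At $t=0$, both $\psi_+=D_0\phi_+$ and $\psi_-=D_0^*\phi_-$ equal the polynomial vector $Pe_2$. By Eq. (9), $\psi_\pm$ extend at all times to entire, nowhere vanishing vectors.

Put $\zeta=\omega\lambda$ and $\Pi_\pm=\{\pm\mathrm{Re}\,\zeta\ge0\}$. Then $\lambda_j$ is interior to $\Pi_+$, and $-\bar\lambda_j$ to $\Pi_-$. In Appendix 1 we justify Eq. (9) and show that, locally uniformly in $t$,
$$\lambda\phi_{\pm,1}\to-g,\qquad\phi_{\pm,2}\to1\qquad(\lambda\to\infty\text{ in }\Pi_\pm).\tag{10}$$

*Step 2: removal of the solitons.* Define $p(t)$ by requiring that $\chi_\pm=P^{-1}\psi_\pm$ have no poles in $\Pi_\pm$, and put $w_\pm=\chi_{\pm,1}/\chi_{\pm,2}$. Initially $w_\pm=0$.

These are four complex conditions on eight real parameters. Their linearization sends $\dot p$, up to nonzero factors, to the residues of $P^{-1}dP[\dot p](w_\pm,1)^T$ in $\Pi_\pm$. If $w_\pm=0$ and the residues vanish, then $P^{-1}dP[\dot p]e_2$ is entire and decays. Hence $dP[\dot p]=0$ and $\dot p=0$. The implicit function theorem therefore applies while $w_\pm$ are small. The identity
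$$D_0^2\,a=\det P\;\chi_{+,2}\,\chi_{-,2}^*\,(1+w_+w_-^*)\tag{11}$$
shows that the $\lambda_j$ are simple zeros of $a$.

Define $z,z'$ by $z+u=g$ and $z'+u'=(g_++g_-)/2$, and write $\dot p=X+\varepsilon X_1$. By Eqs. (4) and (9),
$$\dot\chi_\pm=\left(V(z,z')+\varepsilon R^\pm\right)\chi_\pm,\qquad R^\pm=P^{-1}\left(\pm\tfrac12YP-dP[X_1]\right).$$
Thus $R^\pm(w_\pm,1)^T$ has no poles in $\Pi_\pm$. By the invertibility just shown, this determines $X_1$ as a smooth function of $p$, $z$, $w_+(\lambda_j)$, and $w_-(-\bar\lambda_j)$. Moreover,
$$\dot w_\pm=\tfrac12\zeta^2w_\pm+\tfrac i2\left[\lambda z+z'+2|z|^2w_\pm+(\lambda\bar z-\bar z')w_\pm^2\right]+\varepsilon\left[R^\pm_{12}+(R^\pm_{11}-R^\pm_{22})w_\pm-R^\pm_{21}w_\pm^2\right].\tag{12}$$

*Step 3: the heat equation.* By Eq. (10), $\lambda w_\pm\to-z$. While $\chi_{\pm,2}$ has no zeros in $\Pi_\pm$, the Paley-Wiener theorem gives
$$w_\pm=\mp\omega\int e^{-\zeta y}f_\pm(y)\,dy .$$
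Subtract the two equations (12) on the line $\mathrm{Re}\,\zeta=0$. The terms $\lambda z+z'$ cancel, and the inverse Fourier transform is the second equation (6).

The entries of $R^\pm$ are rational, have no poles on this line, and are bounded at infinity. They are transforms of a multiple of $\delta$ plus one-sided decaying exponentials, so $\mathcal S$ is smooth with values in $\mathcal Y$. Appendix 1 shows that $f\in C_t\mathcal X$ and that $z,z'$ are the stated traces.

The absence of zeros of $\chi_{\pm,2}$ is an open condition in $t$, by Eq. (10). It is also closed, because $|w_\pm|\le\|f\|_1$ and $\chi_\pm\ne0$. The construction respects both symmetries.

*Step 4: the structure at $f=0$.* Let $l$ be the left null vector of $P(\lambda_j)$ normalized by $l\,\partial_\lambda P\,(\gamma_j,1)^T=1$. Transfer the condition at $-\bar\lambda_j$ to $\lambda_j$ by the tilde operation. The conditions on $X_1$ become, at $\lambda=\lambda_j$,
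$$l\,dP[X_1]e_2=\tfrac12lYPe_2,\qquad l\,dP[X_1]e_1=-\tfrac12lYPe_1 .$$
Since $\gamma_jPe_1=-Pe_2$ there, $\Lambda_j=-l\,dP[X_1](\gamma_j,1)^T=-lYP(\lambda_j)e_2$. Comparison of poles gives $(\gamma_j\partial_{\gamma_j}P)P^{-1}=P(\lambda_j)e_2\,l/(\lambda-\lambda_j)$. Hence $\Lambda_j=-\mathrm{tr}(Y\gamma_j\partial_{\gamma_j}P_1)=i\gamma_j\partial_{\gamma_j}H$, which is Eq. (7).

To obtain Eq. (8), note that $\zeta w_\pm$ is the transform of a measure of norm at most $2[f]$. Terms of $\mathcal S(p,f)-\mathcal S(p,0)$ without a factor $[f]$ can therefore come only from the values of $R^\pm_{21}$ and $R^\pm_{11}-R^\pm_{22}$ at $\lambda=0$, $f=0$. The former give $\beta_\pm$.

For the latter, at $f=0$ the entry $R_{22}^\pm$ decays and has no poles in $\Pi_\pm$. Also $R^\pm_{11}=(R^\pm_{22})^*$ and $\mathrm{tr}\,R^\pm=-d\ln\det P[X_1]$. Consequently,
$$R^\pm_{11}-R^\pm_{22}=\pm\sum_j\left(\frac{\Lambda_j}{\lambda-\lambda_j}+\frac{\bar\Lambda_j}{\lambda+\bar\lambda_j}\right).$$
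For centered $p$ both $\lambda_j$ and $\Lambda_j$ are real, so this vanishes at $\lambda=0$. ∎

The reduction also determines the field near the barrier. For $p$ in a compact set,
$$\|f\|\to0\quad\Longrightarrow\quad\Psi-\Psi_p\to0\ \text{ uniformly on bounded intervals of }x.\tag{13}$$
Indeed, the $H^1$ bound gives locally uniform limits along subsequences. For large $\pm\lambda>0$, the Weyl functions $\phi_{\pm,1}/\phi_{\pm,2}$ pass to the limit and equal those of the limiting two-soliton state. A bounded potential on a half-line is determined by its Weyl function [17].

### B. Slow evolution of the amplitudes

In this subsection $\varepsilon$ may have either sign, and stands for $|\varepsilon|$ in error bounds. The amplitudes range over a compact subset of $\{A_1>\sqrt2A_2>0\}$, where $k_n^2\neq0$ for all $n\in\mathbb Z$.

**Lemma 1.** *Fix $s_0$, and let $\varepsilon$ be small. As long as $t\le s_0\varepsilon^{-2}$, $A$ stays in the compact set, and $|\xi|+|c|+\|f_o\|\le\varepsilon^3$, we have $\|f\|\le C\varepsilon$ and*
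$$\big(A+\varepsilon h(A,\theta)\big)\Big|_0^t=\varepsilon^2\int_0^tG(A)\,dt'+O(\varepsilon^2\sqrt{1+t}).\tag{14}$$
*The functions $h$ and $G$ are smooth and independent of $\varepsilon$ and of the input.*

*Proof.* Let $\Omega=\frac12\sum A_j^2\partial_{\theta_j}$. All coefficients are evaluated at the centered point $(A,\theta_1,\theta_2)$, which changes Eq. (6) by $O(\varepsilon^3)$.

On a harmonic $e^{i\theta_2-in\theta}$, the operator $\Omega-\frac12\partial_y^2$ equals $-\frac12(\partial_y^2+ik_n^2)$. Its inverse has an exponentially decaying kernel and is bounded from $\mathcal Y$ to $\mathcal X$, uniformly in $n$. By phase symmetry, only these harmonics occur in the first two of the following equations, and only their conjugates in the third. All three therefore have smooth solutions:
$$(\Omega-\tfrac12\partial_y^2)f_1=\mathcal S(p,0),\qquad(\Omega-\tfrac12\partial_y^2)f_2=Lf_1-\Omega_1f_1,\qquad\Omega\hat\beta_\pm=\beta_\pm.$$
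Here $\varepsilon\Omega_1$ is the first-order term of $\dot p$ at $f=\varepsilon f_1$. Thus
$$\frac d{dt}=\Omega+\varepsilon\Omega_1+O(\varepsilon^2+[f-\varepsilon f_1])$$
on functions of $(A,\theta_1,\theta_2)$. Both $f_1$ and $f_2$ are even. Put
$$r=f-\varepsilon f_1-\varepsilon^2f_2-\varepsilon\sum_\pm\hat\beta_\pm f_\pm*f_\pm,\qquad\mathcal E=\|r_y\|_1+\varepsilon\|r\|_1.$$

Assume provisionally that $[f]\le M\varepsilon$ and $\|f\|\le\varepsilon^{1/2}$. Then $[f-\varepsilon f_1]\le\mathcal E+C\varepsilon^2$ and $\|f\|_1\le\|r\|_1+C\varepsilon$. By Eq. (12),
$$(\partial_t-\tfrac12\zeta^2)w_\pm^2=\tfrac12(\zeta w_\pm)^2+\omega z\,\zeta w_\pm+w_\pm\,O(\varepsilon+[f]),$$
where sizes refer to the measure norm of the inverse transform. The whole expression is $O((\varepsilon+[f])\|f\|)$. In the same norm, $\mathcal N=O([f]^2\|f\|+\varepsilon^3)$, because $|z'|\le\varepsilon^3$.

Together with Eq. (8), this shows that $F=r_t-\frac12r_{yy}$ has measure norm at most $C_M(\varepsilon^3+\varepsilon\mathcal E)$. As $\|r(0)\|\le C\varepsilon$, Eq. (5) gives
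$$\mathcal E(t)\le\frac{C\varepsilon}{\sqrt{1+t}}+C\varepsilon^2+C_M\int_0^t\left((t-t')^{-1/2}+\varepsilon\right)(\varepsilon^3+\varepsilon\mathcal E)\,dt'.$$
In the variable $\varepsilon^2t\le s_0$, the kernel acting on $\mathcal E$ is weakly singular and independent of $\varepsilon$. Iteration yields
$$\mathcal E\le C\varepsilon(1+t)^{-1/2}+C_M\varepsilon^2,$$
with $C$ independent of $M$. Integrating the bound on $F$ then gives $\|r\|_1\le C_M\varepsilon$. For large $M$ and small $\varepsilon$ both provisional bounds improve, so they hold throughout.

Finally, $\dot A=\varepsilon F_1(A,\theta)+\varepsilon^2F_2(A,\theta)+O(\varepsilon^3+\varepsilon\mathcal E)$, and $\langle F_1\rangle=0$ by Eq. (7). Take $\Omega h=-F_1$ and $G=\langle F_2+\Omega_1h\rangle$. One integration by parts bounds the contribution of the oscillating second-order terms by $C(\varepsilon^2+\varepsilon^3t)$. This proves Eq. (14). ∎

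**Lemma 2.** *The function $G$ is*
$$G_1=\sigma\sum_{n\ge1}n\Gamma_n,\qquad G_2=-\sigma\sum_{n\ge1}(n+1)\Gamma_n,\qquad\Gamma_n=\frac{A_1^2(A_1^2-A_2^2)^2(A_2/A_1)^{2n+2}}{4\sqrt{nA_1^2-(n+1)A_2^2}}.\tag{15}$$

*Proof.* Take a centered input with amplitudes $A$, and let $T$ be a multiple of its period $4\pi/K$. By Eq. (9), $\dot b=\frac i2\lambda^2b+\varepsilon\det(Y\phi_+,\phi_-)$. Hence $b(ik,T)=\varepsilon b_1+o(\varepsilon)$, where
$$b_1=i\int_0^Te^{-ik^2(T-t)/2}S\,dt,\qquad S=|u|^{2\sigma}\,\frac{uP_{22}^2-\bar uP_{12}^2}{\det P}\bigg|_{\lambda=ik}=\sum_nS_n(k)e^{-ik_n^2t/2}.$$
Here $S$ is evaluated on the unperturbed breather. The $S_n$ are even in $k$ and decay exponentially in $|n|$, uniformly in $k$.

The left-hand sides of Eq. (2), taken with the two simple eigenvalues, are smooth functionals on an $H^1$ neighborhood of the breather. By Eq. (2), their Taylor expansions start with $\int|db|^2dk/2\pi$ and $\int k^2|db|^2dk/4\pi$. This holds for Schwartz variations, and by density for all variations.

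At time $T$ the two functionals thus equal $\varepsilon^2N_T+o(\varepsilon^2)$ and $\varepsilon^2E_T+o(\varepsilon^2)$, where $N_T,E_T$ are these integrals with $db=b_1$. As $T\to\infty$, the diagonal terms give Fejér kernels concentrating at $k=\pm k_n$, $n\ge1$, and the cross terms are $o(T)$. Therefore
$$N_T/T\to2\sum_{n\ge1}|S_n(k_n)|^2/k_n,\qquad E_T/T\to\sum_{n\ge1}k_n|S_n(k_n)|^2.$$

Let $T_\varepsilon\to T$ be the time at which $\theta$ has increased by $KT/2$. At this time Eq. (14) gives $A-A(0)=\varepsilon^2(GT+O(\sqrt T))+o(\varepsilon^2)$. The energy of the potential has changed by $O(\varepsilon^2)$, with a constant independent of $T$, because $z=O(\varepsilon)$. Divide the conservation laws by $\varepsilon^2T$, and let first $\varepsilon\to0$, then $T\to\infty$:
$$G_1+G_2=-\sum|S_n(k_n)|^2/k_n,\qquad A_1^2G_1+A_2^2G_2=\sum k_n|S_n(k_n)|^2.\tag{16}$$

It remains to find $S_n(k_n)$. For centered $p$, $P_{12}=-u\lambda$ and $P_{22}=\lambda^2-A_2^2-A_2e^{i\theta_2}\bar u$. Scale to $A_1=1$ and set $\theta_2=0$. Then
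$$u=\frac{Ke^{i\theta}}{1+\alpha e^{i\theta}},\qquad\rho=|u|^2=K\sum_{j\in\mathbb Z}(-\alpha)^{|j|}e^{ij\theta}.$$
At $k=k_n$, direct differentiation verifies
$$e^{in\theta}S=\rho^\sigma e^{in\theta}u\,\frac{(nK+\alpha\bar u)^2+(nK-\alpha^2)\rho}{n(n+1)K^2}=\frac{-i\rho^\sigma}{n(n+1)}\,\partial_\theta\left[e^{in\theta}\Big(nu+\frac{\alpha\rho}K\Big)\right].$$
For $\sigma=0$ the average vanishes. For $\sigma=1$, summation of geometric series gives
$$\langle-i\rho\,\partial_\theta(e^{in\theta}u)\rangle=(-\alpha)^{n+1}(nK+1),\qquad\langle-i\rho\,\partial_\theta(e^{in\theta}\rho)\rangle=\tfrac n2K(-\alpha)^n(nK+1+\alpha^2).$$
The average is therefore $\frac12K(-\alpha)^{n+1}$. Restoring the scale, $|S_n(k_n)|=\frac\sigma2A_1K\alpha^{n+1}$. Solving Eq. (16) gives Eq. (15). ∎

### C. Forces and symmetry breaking

Now let $\varepsilon>0$. Put $v=c/\sqrt\varepsilon$ and $Z=(\xi,v)$, and let a prime on these variables denote $d/d\tau$, where $\tau=\sqrt\varepsilon\,t$. We shall compare the motion with the averaged system
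$$\xi_j'=A_jv_j,\qquad v_j'=-\tfrac12\partial_{\xi_j}U,\qquad U=\langle H\rangle|_{c=0},\tag{17}$$
which conserves $A_1v_1^2+A_2v_2^2+U$.

By Eq. (3), at fixed $K$ the potential $U$ is a function of $r_0=(q_1+q_2)^2$ and $r_j=A_j^2-q_j^2$. With $W_0=-\partial_{r_0}U$ and $W_j=(\partial_{r_j}-\partial_{r_0})U$, Eq. (17) becomes
$$\xi_1''=r_1(W_1q_1+W_0q_2),\qquad-\xi_2''=r_2(W_0q_1+W_2q_2).\tag{18}$$
Appendix 2 shows that $W_0,W_1,W_2>0$ everywhere.

The linearization of Eq. (18) at the origin, acting on $(\xi_1,-\xi_2)$, has the matrix
$$\mathsf M(A)=\begin{pmatrix}A_1^3W_1&A_1^2A_2W_0\\A_1A_2^2W_0&A_2^3W_2\end{pmatrix}.\tag{19}$$
Its entries are evaluated at $r_0=0$, $r_j=A_j^2$, where the formulas of Appendix 2 give
$$\begin{aligned}\sigma=0:&\quad KW_0=2(r_1+r_2),&&KW_1=r_1+3r_2,\\ \sigma=1:&\quad KW_0=2(r_1^2+4r_1r_2+r_2^2),&&KW_1=r_1^2+7r_1r_2+4r_2^2.\end{aligned}$$
Exchanging $r_1$ and $r_2$ in $KW_1$ gives $KW_2$. Let $\nu(A)^2$, with $\nu>0$, be the larger eigenvalue of $\mathsf M$.

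By the Perron-Frobenius theorem, $\nu$ is a simple eigenvalue of the linearization of Eq. (17), and exceeds the real parts of the other eigenvalues. Its unit eigenvector $Z_1(A)$ can be chosen with $\xi_1,v_1>0>\xi_2,v_2$. By the strong unstable manifold theorem, Eq. (17) has exactly one orbit that behaves as a positive multiple of $e^{\nu\tau}Z_1$ for $\tau\to-\infty$. We call it the *fission orbit*.

On this orbit Eq. (18) keeps $v_1$ and $-v_2$ increasing. Hence $\xi_1\to+\infty$, $\xi_2\to-\infty$, and $U\to0$. The final velocities satisfy
$$v_1^\infty>0>v_2^\infty,\qquad A_1(v_1^\infty)^2+A_2(v_2^\infty)^2=U(0)=\frac{A_1^{2\sigma+2}-A_2^{2\sigma+2}}{\sigma+1}.\tag{20}$$

**Lemma 3.** *Take the input (1) with $x_0>0$. Fix a compact set of amplitudes and a sufficiently small $\eta>0$, and let $\varepsilon$ be small. As long as $A$ stays in this set, $\|f\|\le\varepsilon^{1/3}$, $[f]\le\varepsilon^{2/3}$, and $|Z|\le\eta$, we have $\|f_o\|\le C\sqrt\varepsilon\,|Z|$ and*
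$$Z=m\left(Z_1(A)+O(e^{-\kappa\tau}+\varepsilon^{1/6}+m^2)\right),\qquad\frac{d\ln m}{d\tau}=\nu(A)+O(\varepsilon^{1/6}+m^2).\tag{21}$$
*Here $\kappa>0$ is a constant, and $m>0$ is comparable to $|Z|$.*

*Proof.* By the reflection symmetry, the odd components of Eq. (6) vanish when $\xi$, $c$, and $f_o$ vanish. They are therefore bounded in proportion to these variables, however small the latter are:
$$\dot\xi_j=A_jc_j+O(\varepsilon^{2/3}|Z|+[f_o]),\qquad\dot c_j=-\tfrac\varepsilon2\partial_{\xi_j}H+\varepsilon\,O(\varepsilon^{2/3}|Z|+[f_o]),$$
$$\|(\partial_t-\tfrac12\partial_y^2)f_o\|_{\mathcal Y}\le C(\varepsilon|Z|+\varepsilon^{2/3}\|f_o\|).$$
Assume provisionally that $|Z(t')|\le M e^{-\nu_0\sqrt\varepsilon(t-t')}|Z(t)|$ for $t'\le t$, with $\nu_0=\frac12\min\nu$. By Eq. (5), $B=\sup\|f_o\|/|Z|$ satisfies $B\le C_M(\varepsilon^{1/2}+\varepsilon^{1/6}B)$. So $B\le C_M\varepsilon^{1/2}$, and a second use of Eq. (5) gives $[f_o]\le C_M\varepsilon^{3/4}|Z|$.

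Next, $\partial_\xi H=H_{\xi\xi}(A,\theta)\xi+O(|c|+|\xi|^3)$ and $\dot\theta=K/2+O(\varepsilon^{2/3})$. A $\theta$-periodic substitution $v\to v+O(\sqrt\varepsilon)\xi$ removes the oscillating part of $H_{\xi\xi}$. After it, $Z$ obeys the linearization of Eq. (17) with an error $O(\varepsilon^{1/6}+|Z|^2)|Z|$, while $dA/d\tau=O(\sqrt\varepsilon)$.

Decompose $Z=mZ_1+Z_\perp$ by the spectral projection. By the spectral gap, there is a quadratic norm, smooth in $A$, in which the linear flow of $Z_\perp$ grows at a rate at most $\nu-\kappa$. For $\varrho=|Z_\perp|/m$ we get
$$\frac{d\varrho}{d\tau}\le-\kappa\varrho+C(\varepsilon^{1/6}+|Z|^2)(1+\varrho)^2,\qquad\left|\frac{d\ln m}{d\tau}-\nu\right|\le C(\varepsilon^{1/6}+|Z|^2)(1+\varrho).$$
Initially $(\xi_1,-\xi_2)=x_0(3,-1)$ and $v=0$. The matrix $\mathsf M(3,1)$ maps $(3,-1)$ to $(99,19)$ for $\sigma=0$, and to $(1233,217)$ for $\sigma=1$. Both images are positive, so $m(0)$ is positive and comparable to $x_0$.

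Hence $\varrho$ stays bounded independently of $M$, $m$ increases, and Eq. (21) follows. This improves the provisional bound if $M$ is large. ∎

## IV. Results

Let $\mathcal A(s)$ solve
$$d\mathcal A/ds=G(\mathcal A),\qquad\mathcal A(0)=(3,1),\tag{22}$$
with $G$ given by Eq. (15). The solution is global: $\mathcal A_1$ does not decrease, $\mathcal A_1+\mathcal A_2$ does not increase, and $G_2=O(A_2^4)$ keeps $\mathcal A_2$ positive.

**Theorem 1 (the centered breather).** *Let $x_0=0$, and fix $s_0$. As $\varepsilon\to0$ with either sign, uniformly for $0\le t\le s_0\varepsilon^{-2}$, the solution of Eq. (1) differs by $o(1)$ on bounded intervals of $x$ from a centered two-soliton state. Its amplitudes are*
$$A(t)=\mathcal A(\varepsilon^2t)+O(\varepsilon).\tag{23}$$

*Proof.* The solution is even, so $\xi=c=f_o=0$. Equation (14) and Gronwall's inequality give Eq. (23), which keeps $A$ inside a compact neighborhood of $\mathcal A([0,s_0])$. Then apply Eq. (13). ∎

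**Theorem 2 (fission).** *Let $\varepsilon\to+0$ and $x_0\to+0$, with $\varepsilon^{3/2}\ln(1/x_0)\to\ell\in[0,\infty)$. Define $s_*$ and $A^{\rm f}$ by*
$$\int_0^{s_*}\nu(\mathcal A(s))\,ds=\ell,\qquad A^{\rm f}=\mathcal A(s_*).\tag{24}$$
*There are times $t_*$, with $\varepsilon^2t_*\to s_*$, for which the following holds.*

*(i) At $t=t_*+\tau/\sqrt\varepsilon$, locally uniformly in $\tau$ and $x$, we have $\Psi-\Psi_{p(t)}\to0$ and $A\to A^{\rm f}$, and $Z$ tends to the fission orbit for $A^{\rm f}$. Thus the breather splits into solitons of amplitudes $A_1^{\rm f}$ and $A_2^{\rm f}$ that move in opposite directions.*

*(ii) If $A_1^{\rm f}\le10A_2^{\rm f}$, the eigenvalues $\lambda_j(t)$ persist for all later times and converge as $t\to\infty$. The final amplitudes are $A_j^{\rm f}+o(1)$. The final velocities are $\sqrt\varepsilon\,(v_j^\infty+o(1))$, with $v_j^\infty$ as in Eq. (20).*

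*Proof.* (i) Let $t_1\ge0$ be the first time at which $|Z|\ge\varepsilon^4$. Up to the smaller of $t_1$ and $(s_*+1)\varepsilon^{-2}$, Lemmas 1 and 3 give each other's hypotheses with room to spare. By continuity, Eqs. (21) and (23) and the bound $\|f\|\le C\varepsilon$ hold there. Integration of Eq. (21) shows that $t_1<(s_*+1)\varepsilon^{-2}$.

Consider next $t_1\le t\le t_1+\varepsilon^{-3/5}$, as long as $p$ stays in a fixed compact set. While $\|f\|\le\varepsilon^{1/3}$, the source in the heat equation is $O(\varepsilon)$ in $\mathcal Y$. Equations (5) and (6) then give
$$\|f\|\le C\varepsilon^{2/5},\qquad[f]\le C\varepsilon^{7/10},\qquad|A-A(t_1)|\le C\varepsilon^{2/5}.\tag{25}$$
So Lemma 3 remains valid until the first time $t_*$ at which $|Z|=\eta$, and $t_*-t_1=O(\varepsilon^{-1/2}\ln\varepsilon^{-1})$. As $m$ grows exponentially, $\int m^2d\tau$ is bounded. Therefore
$$\sqrt\varepsilon\int_0^{t_*}\nu(A)\,dt=(1+o(1))\ln(1/x_0).\tag{26}$$
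It follows that $\varepsilon^2t_*\to s_*$, $A(t_*)\to A^{\rm f}$, and $\sqrt\varepsilon\,t_*\to\infty$.

Count $\tau$ from $t_*$. On bounded intervals of $\tau$, Eqs. (6), (7), and (25) give $\xi_j'=A_jv_j+o(1)$, $v_j'=-\frac12\partial_{\xi_j}H+o(1)$, and $\dot\theta=K/2+o(1)$. One integration by parts replaces $H$ by $U$, so every limit of $Z$ solves Eq. (17). By Eq. (21), the limit is the fission orbit, normalized by $|Z(0)|=\eta$. Choosing the compact set to contain a neighborhood of any given segment of this orbit, and using Eq. (13), we obtain (i).

(ii) By Eq. (15), $2A_1^{\rm f}+A_2^{\rm f}\ge7$, with equality only for $A^{\rm f}=(3,1)$. For ratios up to 10 this implies
$$4-A_1^{\rm f}-A_2^{\rm f}<A_2^{\rm f}.$$
The function $a$ is bounded by 1 and equals $1-8/\lambda+o(1/\lambda)$ as $\lambda\to+\infty$. It is thus a Blaschke product times $\exp(-\int d\mu(k)/(\lambda-ik))$, where $\mu\ge0$ and $\mu(\mathbb R)+2\sum\mathrm{Re}\,\lambda_j=8$, the sum running over all zeros.

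While $\lambda_{1,2}$ stay near $A^{\rm f}_{1,2}$, the real parts of all other zeros therefore add up to less than $A_2$, by a fixed margin. Consequently $|\partial_\lambda a(\lambda_j)|$ is bounded below for $j=1,2$.

At $\lambda_j$ write $\phi_+=-\hat\gamma_j\tilde\phi_-$ and $\hat\xi_j=-\ln|\hat\gamma_j|$. The vector $\tilde\phi_-$ evolves with the matrix $V_--\frac i2\lambda^2$, so $\dot a=\varepsilon\det(\tilde\phi_-,Y\phi_+)$. Hence
$$|\dot\lambda_j|\le C\varepsilon|\phi_+||\tilde\phi_-|\le C\varepsilon e^{-|\hat\xi_j|}.\tag{27}$$
Differentiation of the definition of $\hat\gamma_j$ gives
$$\Big(\frac{d\ln\hat\gamma_j}{dt}-\frac i2\lambda_j^2\Big)\phi_+=\varepsilon Y\phi_++\dot\lambda_j(\partial_\lambda\phi_++\hat\gamma_j\partial_\lambda\tilde\phi_-).$$
By Eq. (27) and Cauchy's estimates, the right-hand side is $O(\varepsilon)|\phi_+|$. So $d\hat\xi_j/dt=A_jc_j+O(\varepsilon)$.

Fix a large $\tau_1$. At $t_2=t_*+\tau_1/\sqrt\varepsilon$,
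$$\hat\gamma_j=\frac{\chi_{+,2}}{\chi^*_{-,2}}\,\frac{\gamma_j-w_+}{1+\gamma_jw_-^*}\bigg|_{\lambda_j}.$$
Both factors $\chi$ are bounded above, by the maximum principle in a disk around $\lambda_j$, on whose boundary $P^{-1}$ is bounded uniformly in $\gamma_1,\gamma_2$. Their product is bounded below by Eq. (11). Thus, for small $\varepsilon$, $\hat\xi_j(t_2)=\xi_j(t_2)+O(1)$, with a constant independent of $\tau_1$.

As long as $c_j/(\sqrt\varepsilon\,v_j^\infty)\ge\frac12$, the quantity $|\hat\xi_j|$ grows at least at a rate proportional to $\sqrt\varepsilon$. Equation (27) then bounds the total variation of $\lambda_j$ after $t_2$ by $C\sqrt\varepsilon\,e^{-|\xi_j(t_2)|}$. For large $\tau_1$, this preserves all the assumed conditions forever. Letting $\varepsilon\to0$ and then $\tau_1\to\infty$ proves (ii). ∎

Negative $x_0$ is covered by reflection.

### A. The linear barrier or well

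For $\sigma=0$ all resonant emission amplitudes vanish, in agreement with the integrability of the even problem [9], and $\mathcal A\equiv(3,1)$. The barrier gives the ratio 3:1 for every $\ell$. Equations (19), (20), and (26) give the fission time and the final velocities:
$$t_*\simeq\frac{\ln(1/x_0)}{\sqrt{(22+\sqrt{511})\,\varepsilon}},\qquad3c_1^2+c_2^2=(8+o(1))\,\varepsilon.$$

The balance proposed in Ref. [6] has $4\varepsilon$ in place of $8\varepsilon$. It uses the initial density at the barrier, whereas the motion is driven by the density averaged over a breathing period. The difference is supplied by $O(\varepsilon)$ changes of the amplitudes.

### B. The nonlinear barrier

For $\sigma=1$, the amplitude $\mathcal A_2$ decreases to zero, and $\mathcal A_1$ increases to a limit $A_\infty$ that does not depend on $\varepsilon$. The mean of $n$ with weights $\Gamma_n$ lies between 1 and $1/(1-\alpha^2)$, because $k_n$ increases with $n$. Since $\alpha\le\mathcal A_2/3$,
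$$\frac12<-\frac{d\mathcal A_1}{d\mathcal A_2}<\frac1{2-\mathcal A_2^2/9},\qquad\text{whence}\qquad3.5<A_\infty<3.51.$$
For small $\alpha$ we have $G_2\simeq-A_1A_2^4/2$, so $\mathcal A_2\simeq(3A_\infty s/2)^{-1/3}$.

In the limit $\varepsilon\to0$ followed by $s\to\infty$, a centered breather therefore fuses into one pinned soliton and radiates about one eighth of its norm. This holds for the nonlinear well too.

A displacement interrupts the fusion at the time fixed by Eq. (24). Along Eq. (22), $\nu$ is positive and tends to $A_\infty^{5/2}$. So $s_*$ increases continuously from zero to infinity with $\ell$, which gives the main consequence of Theorem 2.

**Corollary.** *For the nonlinear barrier, $A_1^{\rm f}/A_2^{\rm f}$ is a continuous, strictly increasing function of $\ell=\lim\varepsilon^{3/2}\ln(1/x_0)$. It equals 3 at $\ell=0$, and*
$$A_1^{\rm f}/A_2^{\rm f}\simeq A_\infty^{1/2}\,(3\ell/2)^{1/3}\qquad(\ell\to\infty).$$
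*Every ratio from 3:1 upward is thus produced by arbitrarily weak barriers.*

At $\ell=0$, Eq. (20) gives $3c_1^2+c_2^2=(40+o(1))\varepsilon$, in place of the value $8\varepsilon$ estimated in Ref. [6].

## V. Conclusion

The departure from the ratio 3:1, seen numerically in Ref. [6], survives as the nonlinear barrier becomes arbitrarily weak. In this limit it results from a competition between symmetry breaking, at the rate $\nu\sqrt\varepsilon$, and radiative transfer of norm, at the rate $\varepsilon^2G$. Equations (15), (19), (22), and (24) determine the outcome. The linear barrier causes no transfer at this order.

The results are asymptotic and concern nearly centered inputs. We do not claim that they reproduce the value 10:1 at the finite strength and width simulated in Ref. [6], and we do not determine the critical displacement studied there. For ratios above 10, the fragments are shown to separate to any prescribed distance, but their persistence for infinite time is not proved. That question remains open, as does the limit $t\to\infty$ for the centered breather at fixed $\varepsilon$.

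## Appendix: Technical verifications

### 1. Regularity and asymptotics

*Equation (9).* Mollify $\Psi$ in $x$. Away from the origin, the mollified field solves the NLS equation with an error that tends to zero in $L^1$. For its Jost solution, $\psi_t-V\psi$ solves the spatial equation with a source proportional to this error, and vanishes at infinity. It therefore tends to zero. Removing the mollifier and then letting $x\to\pm0$ gives Eq. (9).

*Equation (10).* By reflection it suffices to treat $\phi=\phi_+$. In the sector $|\arg\lambda|\le\pi/3$, the limits follow from the spatial Volterra equation and the $H^1$ bound.

On the ray $\lambda=-\omega k$, $k>0$, Eq. (9) gives for $B=\lambda\phi_1$
$$B(t)=e^{-k^2t/2}B(0)-\int_0^t\frac{k^2}2e^{-k^2(t-t')/2}\Big(g\phi_2+\frac{g_+\phi_2}\lambda+\frac{|g|^2B}{\lambda^2}\Big)dt',$$
$$\dot\phi_2=\tfrac i2\left(-\bar g(B+g\phi_2)+\bar g_+B/\lambda\right).$$
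Since $g_+\in L^4_{\rm loc}$, its contribution to the first equation is $O(k^{-1/2})\sup|\phi_2|$. Gronwall's inequality bounds $B$ and $\phi_2$ for large $k$, and $\phi_2$ is equicontinuous in $t$. The kernel is an approximate identity and $B(0)\to-g(0)$, so $B+g\phi_2\to0$ locally uniformly. The second equation then gives $\phi_2\to1$.

The remaining sector $-3\pi/4\le\arg\lambda\le-\pi/3$ has opening less than $\pi/2$, and $|\psi_+|\le Ce^{C|\lambda|^2}$ by Eq. (9). The Phragmén-Lindelöf theorem extends the bounds and the limits to it.

*Regularity of $f$.* Regard $z$, $z'$, and $R^\pm$ as given functions of $t$. The equation for $f$ then has a quadratic nonlinearity from $\mathcal X$ to $\mathcal Y$, with coefficients in $L^4_{\rm loc}$. By Eq. (5), it has a solution in $C_t\mathcal X$ that continues while it is bounded.

For this solution, as for the one constructed in Step 3, $(1+|\zeta|)w_\pm$ is bounded. In this class the nonlinearity is Lipschitz in $L^2$, with a constant integrable in time. The two solutions coincide by Gronwall's inequality.

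Now $\lambda w_\pm\to-z$ gives $z=f(0,t)$. The even part, in $y$, of the sum of Eqs. (12) reads
$$(\partial_t-\tfrac12\partial_y^2)(f_o\,\mathrm{sgn}\,y)=-\omega z'\delta+\text{an integrable function}.$$
Integrate over an arbitrary time interval and compare the coefficients of $\delta$. This gives $\omega z'=\partial_yf_o(0,t)$ for almost all $t$.

### 2. Signs of the forces

Put $D=r_0+r_1+r_2$ and $\Delta=D^2-4r_1r_2>0$. The averages $I_n=\langle(D+2\sqrt{r_1r_2}\cos\theta)^{-n}\rangle$ are
$$I_1=\Delta^{-1/2},\qquad I_2=\frac D{\Delta^{3/2}},\qquad I_3=\frac{3D^2-\Delta}{2\Delta^{5/2}},\qquad I_4=\frac{5D^3-3D\Delta}{2\Delta^{7/2}}.$$
By Eq. (3), $U=K^{2\sigma+2}\Phi/(\sigma+1)$, where $\Phi=I_1-r_0I_2$ for $\sigma=0$, and $\Phi=I_2-2r_0I_3+r_0^2I_4$ for $\sigma=1$.

The inequality $W_0>0$ is immediate from Eq. (3). As $\Phi$ is symmetric in $r_1,r_2$, it remains to show that $\Phi_1=(\partial_{r_1}-\partial_{r_0})\Phi$ is positive. This derivative annihilates $D$ and maps $\Delta$ to $-4r_2$.

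By homogeneity we may set $\Delta=1$ after differentiating. Then $J=D-1>0$. Put $\varphi=2r_2-D$, so that $4r_0r_2=1-\varphi^2$. For $\sigma=0$,
$$\Phi_1=D+2r_2-6r_0r_2D=\tfrac12D(1+3\varphi^2)+\varphi>0.$$
For $\sigma=1$,
$$\Phi_1=3D^2-1-r_0(5D^3-3D)+r_2\left[6D-6r_0(5D^2-1)+r_0^2(35D^3-15D)\right],$$
and substitution gives
$$\begin{aligned}16r_2\Phi_1={}&J^3(3+10\varphi^2+35\varphi^4)+J^2\left[(3+2\varphi)^2+\varphi^2(26+60\varphi+105\varphi^2)\right]\\&+J\left[10+24\varphi+20\varphi^2+10\varphi^2(2+3\varphi)^2\right]+4(1+\varphi)^2(1+2\varphi+5\varphi^2).\end{aligned}$$
The trinomials $26+60\varphi+105\varphi^2$, $10+24\varphi+20\varphi^2$, and $1+2\varphi+5\varphi^2$ have negative discriminants. Hence $\Phi_1>0$.
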